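\documentclass{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\db}{\bar\partial}
\newcommand{\pa}{\partial}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\cE}{\mathcal E}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\mat}[4]{\begin{bmatrix}#1&#2\\#3&#4\end{bmatrix}}

\begin{document}

\title{Quantization of meromorphic Higgs bundles through the conformal limit}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Gaiotto's conformal limit of the non-Abelian Hodge correspondence is established for Higgs bundles with irregular singularities on a curve of arbitrary genus. In rank $2$, for generic parabolic weights, the limit exists for every stable Higgs bundle whose underlying filtered bundle is not strictly semistable. The poles may have any order and may be ramified. In arbitrary rank the limit exists whenever the underlying filtered bundle is stable. The limit is a quantum curve, and the Stokes data converge to its Stokes data. The harmonic metrics bubble at the poles and degenerate with an exponent, possibly irrational, which we compute from the spectral curve and the filtered bundle.
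\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Overview}

A \textbf{quantum curve} is a family of differential equations, with parameter $\hbar$, whose semi-classical limit is a given spectral curve. Dumitrescu and Mulase \cite{DM} attach one to every rank $2$ Higgs bundle $(E,\phi)$ with a meromorphic Higgs field on a compact curve $C$. Since a spectral curve has many quantizations, one wants a mechanism that selects one. They use the topological recursion, and in their examples they also point to the \textbf{non-Abelian Hodge correspondence}.

The precise form of the second mechanism is Gaiotto's \textbf{conformal limit} \cite{G}. Let $h_R$ be the harmonic metric of $(E,R\phi)$, with Chern connection $D_{h_R}$. The question is whether the flat connections
\begin{equation}\label{family}
\nabla_{R,\hbar}=\hbar^{-1}\phi+D_{h_R}+\hbar R^2\phi^{\dagger_{h_R}}
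\end{equation}
converge as $R\to0$. For holomorphic Higgs fields this is proved on the Hitchin section in \cite{DFKMMN}. Collier and Wentworth \cite{CW} prove it whenever $\lim_{R\to 0}(E,R\phi)$ is stable; see also \cite{AG,SG}. Collier, Fredrickson and Wentworth \cite{CFW} treat simple poles with generic weights.

These proofs perturb around a fixed point of the $\mathbb C^*$-action on the moduli space. At an irregular pole, already present in the Airy and Hermite equations, scaling changes the irregular type and hence the moduli space. The field $R\phi$ is never small near the pole, and $h_R$ forms a bubble there at the end of a neck of length comparable to $\log(1/R)$. The purpose of this paper is to prove that the limit exists in this situation, for Higgs bundles that need not lie on the Hitchin section.

Let $D\subset C$ be the set of poles and $X=C\setminus D$. We assume that the trace-free part of $\phi$ has an irregular pole. In rank $2$, write $q$ for minus its determinant. A pole is \emph{ramified} if $q$ has a pole of odd order at least $3$ there, and \emph{unramified} otherwise. The weights are \emph{generic} if $1$ and the differences of the two weights at the unramified poles are linearly independent over $\mathbb Q$.

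\begin{thm}[Main results]\label{main}
Let $(E,\phi)$ be a stable good filtered Higgs bundle of degree $0$ on $(C,D)$, whose weights at each pole are distinct modulo $\mathbb Z$. Assume one of the following.
\begin{enumerate}
\item[(A)] The rank is arbitrary and the filtered bundle $E$ is stable.
\item[(B)] The rank is $2$, the weights are generic, and $E$ has a line subbundle $F$ of positive degree.
\end{enumerate}
Then for every $\hbar\ne0$:
\begin{itemize}
\item The connections \eqref{family} converge as $R\to0$, smoothly on compact subsets of $X$. No gauge transformation is needed.
\item The limit is a meromorphic connection. The monodromy and the Stokes filtrations of $\nabla_{R,\hbar}$ converge to those of the limit.
\item In case {\rm(A)} the limit is $\nabla_0+\hbar^{-1}\phi$, where $\nabla_0$ is the flat unitary connection of the filtered bundle $E$.
\item In case {\rm(B)} the limit is, up to a rank one twist, the Schr\"odinger equation
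\begin{equation}\label{Sch}
\big((\hbar\pa)^2-q-\hbar J-\hbar^2T\big)\Psi=0 .
\end{equation}
Its singularities in $X$ are apparent and lie at the zeros of the map $\gamma:F\to(E/F)\otimes K_C$ induced by $\phi$. Here $J$ is a meromorphic quadratic differential, and $T$ is the projective connection of a singular flat or hyperbolic metric on $C$.
\item In case {\rm(B)}, with $\det h_R$ fixed, $h_R|_F=R^{\lambda+o(1)}$. The exponent $\lambda\in(0,1]$ and the singularities of the metric are determined by the piecewise linear function \eqref{Theta}.
\end{itemize}
\end{thm}

\begin{cor}\label{all}
Consider a moduli space of rank $2$ irregular Higgs bundles with generic weights, on a curve of any genus. Suppose that some pole is unramified, or that the number of poles is odd. Then the conformal limit exists, together with its Stokes data, at \textbf{every} point of the moduli space.
\end{cor}

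\begin{rem}
The theorem does not settle the whole problem. Strictly semistable $E$, unstable $E$ with non-generic weights, and unstable $E$ of rank at least $3$ are not treated.
\end{rem}

\begin{rem}
In case (B), convergence of the rescaled metrics is not enough. One entry of \eqref{family} magnifies errors by $R^{-\lambda}$, so the bubbles must be resolved to that order. We do this by a choice of coordinate and a conservation law.

Several tools are borrowed. The comparison of metrics is due to Donaldson and Simpson; see \cite{S1}. Rotationally symmetric solutions appear in \cite{MTW,CV,FN}. The conformal limit of a sinh-Gordon equation with an irregular point appears in \cite{LZ}. Our coordinate solves a boundary problem of the type introduced by Beurling \cite{Be}.
\end{rem}

\subsection{Classical examples}

Let $C=\mathbb P^1$ and $D=\{\infty\}$, and suppose that $\gamma$ has no zeros in $\mathbb C$. In the table, $k$ is the slope at $\infty$ and $\delta$ is the weight difference, normalized as in Section~\ref{sub:exp}.
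\begin{center}
\begin{tabular}{|c|c|c|c|c|c|}
\hline
&$q/dz^2$&$k$&$\delta$&$\lambda$&Conformal limit\\ \hline\hline
Airy&$z$&$3/2$&$0$&$1/3$&$(\hbar\pa)^2-z$\\ \hline
Hermite&$z^2/4-1$&$2$&in $(0,1)\setminus\mathbb Q$&$1/2$&$(\hbar\pa)^2-z^2/4+1\mp\hbar\delta/2$\\ \hline
\end{tabular}
\end{center}
In both rows the metric is $|dz|^2$, so $T=0$, and $J$ is determined by \eqref{Jlead}. The sign records which eigenline has the larger weight. For the Hermite curve, the ordering ambiguity of quantization is therefore the parabolic weight. The normally ordered operator of \cite{DM} corresponds to the endpoint $\delta=1$.

The paper is organized as follows. Section~\ref{sect:Airy} treats the Airy example. Section~\ref{sect:metrics} contains the comparison lemma and case (A). Section~\ref{sect:geometry} determines $h_R$ in case (B) up to a small error. Section~\ref{sect:qc} sharpens this and constructs the quantum curve. Section~\ref{sect:Stokes} treats the Stokes data.

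\section{A walk-through of the Airy example}\label{sect:Airy}

Let $\phi=\mat0z10dz$ and $h_R=\operatorname{diag}(e^{x_R},e^{-x_R})$. Hitchin's equation is
\[
\pa\db x_R+R^2e^{-2x_R}=R^2|z|^2e^{2x_R}.
\]
By uniqueness, $x_R(z)=x_1(R^{2/3}z)+\frac13\log R$. So the metric degenerates with exponent $\lambda=1/3$, and its curvature escapes to $|z|\sim R^{-2/3}$. On compact sets $\pa x_R$ and $R^2\phi^\dagger$ tend to $0$. The limit is the Airy connection $d+\hbar^{-1}\phi$.

In general there is no scaling symmetry on $C$. What survives is a rotation symmetry of the leading term of $q$ at each pole, and the proof is built on it.

\section{Harmonic metrics for meromorphic Higgs bundles}\label{sect:metrics}

Put $t=R^2$ and $\ell=\log(1/R)$. A quantity is called \emph{small} if it is $O(R^\epsilon)$ for some $\epsilon>0$. Implied constants, and positive constants $c$, do not depend on $R$.

\subsection{Filtered Higgs bundles}
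At each pole we use a local coordinate $e^{-w}$, with $w=s+i\theta$. The ends of $X$ are then half-cylinders $s\ge0$. Let $K$ be the compact set obtained by removing $s>2$ from each end. In any local coordinate we write $\phi=\Phi\,dw$ and $\Delta=4\pa\db$.

A filtered bundle has at each pole a meromorphic frame $e_i$ with real weights $\alpha_i$. A metric is \emph{adapted} if it is mutually bounded with the one making the $e_i$ orthogonal, of lengths $e^{-\alpha_is}$. The Higgs bundle is \emph{good} if, formally on a ramified cover, it is a direct sum of filtered bundles on each of which $\phi$ is a scalar plus a logarithmic field. A metric is \emph{harmonic} for $R\phi$ if
\[
\cE(h):=\db(h^{-1}\pa h)-t[\Phi,\Phi^{\dagger_h}]
\]
vanishes.

We use the following theorem \cite{S2,BB,M1,M2}, which for $\phi=0$ goes back to \cite{MS}. \emph{A stable good filtered Higgs bundle of degree $0$ has a harmonic metric inducing its filtration, unique up to scale. If the weights are distinct modulo $\mathbb Z$, this metric is adapted.} The last statement is the norm estimate, which has no logarithmic factors in this case. All metrics below have the same flat determinant.

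\subsection{Comparison of metrics}
Let $h'$ be adapted, with $\cE(h')$ integrable, and write $h_R=h'e^\sigma$. Put
\[
M=\sup|\sigma|,\qquad \cQ=\int_X\big(|\db\sigma|^2+t|[\Phi,\sigma]|^2\big),
\]
with norms taken in $h'$. Since $\sigma$ is self-adjoint, $\cQ$ controls its whole covariant derivative.

\begin{lem}\label{compare}
\begin{enumerate}
\item $\pa\db|\sigma|\ge-|\cE(h')|$.
\item $\cQ\lesssim(1+M)\,\big|\int_X\tr(\sigma\,\cE(h'))\big|$.
\item $M\lesssim\|\sigma\|_{L^2(K)}+\sup_K|\cE(h')|+\sum_p\int_0^\infty(1+s)\max_\theta|\cE(h')|\,ds$.
\item In rank $2$ with $\tr\Phi=0$, put $W=t(|\Phi|^2-2|q|)\ge0$. Then
$\int_X\big(|d|\sigma||^2+W|\sigma|^2\big)\lesssim\cQ$.
\end{enumerate}
\end{lem}

\begin{proof}
In an eigenbasis of $\sigma$, with eigenvalues $\sigma_i$, a direct computation gives
\begin{equation}\label{identity}
\tfrac12\pa\db\tr\sigma^2+\tr(\sigma\cE(h'))
=\sum_{i,j}\frac{e^{\sigma_i-\sigma_j}-1}{\sigma_i-\sigma_j}
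\big(|(\db\sigma)_{ij}|^2+t|[\Phi,\sigma]_{ij}|^2\big).
\end{equation}
Keeping the diagonal terms gives (1). For (2), integrate against cutoffs $\chi(s/N)$. Their Laplacians tend to $0$ in $L^1$, and $(e^a-1)/a\ge1/(1+|a|)$. Statement (3) follows from (1), the mean value inequality, and the maximum principle for bounded functions on a half-cylinder. In rank $2$, computing in an eigenbasis of $\sigma$ gives $|[\Phi,\sigma]|^2\ge(|\Phi|^2-2|q|)|\sigma|^2$. This proves (4).
\end{proof}

Statement (2) also holds if $h'$ is continuous and has a jump of its normal derivative along a circle. Then $\cE(h')$ includes a measure on that circle. We also use elliptic regularity in the following form. Where $(h',R\Phi)$ has bounded geometry, if $\sigma$ is uniformly small and $\cE(h')$ is small with its derivatives, then the derivatives of $\sigma$ are small. The same holds with ``tends to $0$'' in place of ``is small''.

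\subsection{The limit for a stable bundle}\label{sub:A}
Assume (A), and let $h_0$ be the flat adapted metric of $E$.

At a pole, truncate to a high order a frame compatible with the formal decomposition and the filtration. This gives a flat adapted metric $h_\infty$ on the end. On a finite cover it has a parallel orthogonal splitting in which
\begin{equation}\label{formal}
\Phi=\bigoplus_j(\mathfrak a_j+\Phi_j)+O(e^{-Ns}).
\end{equation}
Here $N$ is as large as we wish and the $\mathfrak a_j$ are the scalar irregular parts. Since the weights are distinct, each $\Phi_j$ is a constant diagonal matrix up to $O(e^{-cs})$. Hence $\cE(h_\infty)=O(te^{-cs})$. For the same reason, $h_0=h_\infty e^{\tau}(1+O(e^{-cs}))$ with $\tau$ parallel.

Fix a small $\eta>0$. Let $h'$ be $h_0$ for $s\le\eta\ell$ and $h_\infty$ for $s\ge2\eta\ell$, interpolating $\log(h_\infty^{-1}h_0)$ with a cutoff in $s/\ell$. On $s\le2\eta\ell$ the term $t|\Phi|^2$ is small. The curvature is $O(\ell^{-2})$ in the transition region. Thus $\|\cE(h')\|_{L^1}=O(1/\ell)$, and Lemma~\ref{compare} gives
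\[
M\lesssim1+\|\sigma\|_{L^2(K)},\qquad \cQ\lesssim(1+M)M/\ell .
\]
Since $\nabla_0$ is irreducible and $\tr\sigma=0$, we have $\|\sigma\|^2_{L^2(K)}\lesssim\cQ$. It follows that $M=O(1)$ and $\cQ=O(1/\ell)$. By Lemma~\ref{compare}(1) and regularity, $h_R\to h_0$ smoothly on compact sets. Therefore $\nabla_{R,\hbar}\to\nabla_0+\hbar^{-1}\phi$.

\section{Geometry of the degeneration in rank two}\label{sect:geometry}

\subsection{The scaling exponent}\label{sub:exp}
Assume (B). The trace of $\phi$ does not affect $h_R$, so we take $\tr\phi=0$. Choose a local holomorphic frame with $e_1\in F$ and $|e_1\wedge e_2|=1$; scalar monodromy of frames plays no role. Write
\[
\Phi=\mat\alpha\beta\gamma{-\alpha},\qquad
h=U^*\mat{e^x}00{e^{-x}}U,\qquad U=\mat1u01 .
\]
Thus $e^x$ is the metric on $F$, and $u$ is the orthogonal splitting. Stability implies $\gamma\not\equiv0$. With $\alpha_u=\alpha+u\gamma$ and $\beta_u=\beta-2u\alpha-u^2\gamma$, the equation $\cE(h)=0$ becomes
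\begin{align}
\pa\db x+te^{-2x}|\gamma|^2&=e^{2x}\big(|\db u|^2+t|\beta_u|^2\big),\label{Hx}\\
\pa(e^{2x}\db u)&=2t\big(\alpha_u\bar\gamma-e^{2x}\bar\alpha_u\beta_u\big).\label{Hu}
\end{align}
The entries of $A=h^{-1}\pa h$ are
\begin{equation}\label{A}
A_{21}=e^{2x}\pa\bar u,\qquad A_{11}=\pa x-uA_{21},\qquad A_{12}=\pa u+2u\,\pa x-u^2A_{21}.
\end{equation}
Define a conformal metric $e^\omega|dw|^2$ by $e^\omega=te^{-2x}|\gamma|^2$. Without its right side, \eqref{Hx} is the \textbf{Liouville equation} $\Delta\omega=8e^\omega$.

At an irregular pole $p$, normalize $w$ so that $q=e^{2kw}(1+O(e^{-w}))$, where $k=k_p\in\frac12\mathbb Z_{>0}$. We use two frames with first vector in $F$:
\[
\text{\emph{cyclic:}}\quad\Phi=\mat0q10,\qquad\qquad
\text{\emph{normalized:}}\quad\Phi=\sqrt q\,S,\quad S=\mat0110 .
\]
By goodness, $e^{\delta sS}$ is an adapted metric in the normalized frame, for some $\delta=\delta_p\ge0$ and some branch of $\sqrt q$. Then $\gamma$ has adapted norm $\asymp e^{(k_p-\delta_p)s}$. At a regular singular pole put $k_p=0$, and define $\delta_p>0$ by the same relation. We have $\delta_p=0$ at ramified poles. At the other poles $\delta_p$ is the weight difference, up to sign and an integer.

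Let $\chi_0=2g(C)-2+|D|-n_\gamma$, where $n_\gamma$ is the number of zeros of $\gamma$ in $X$. Define
\begin{equation}\label{Theta}
\kappa_p(\lambda)=k_p-\max(\delta_p,k_p\lambda),\qquad
\Theta(\lambda)=\chi_0+\sum_{p\in D}\kappa_p(\lambda).
\end{equation}
Counting the zeros of $\gamma$ gives $\Theta(0)=2\deg F$. This formula holds for every line subbundle not preserved by $\phi$. Under the hypotheses of Corollary~\ref{all} its left side cannot vanish. So $E$ is stable or unstable, and the corollary follows from Theorem~\ref{main}.

\textbf{Let $\lambda$ be the largest number in $(0,1]$ with $\Theta(\lambda)\ge0$.} Put $\kappa_p=\kappa_p(\lambda)$ and $\nu_p=k_p-\kappa_p$. Genericity implies $k_p\lambda\ne\delta_p$. We call $p$ \emph{pinned} if $k_p\lambda>\delta_p$, and \emph{free} otherwise. At a free pole $\nu_p=\delta_p$ is irrational. There are two cases.
\begin{itemize}
\item \emph{Hyperbolic:} $\lambda=1$ and $\Theta(1)>0$.
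\item \emph{Flat:} $\Theta(\lambda)=0$. Then some pole is pinned, and $\Theta$ is strictly decreasing near $\lambda$.
\end{itemize}

\subsection{Radial solutions}
Fix an irregular pole and replace $q$ by $q_0=e^{2kw}$. Put $Q=te^{2ks}$ and $s_1=\ell/k$, so that $Q(s_1)=1$. In the normalized frame, the metric
\begin{equation}\label{radial}
e^{yS/2}\mat{e^{-v}}00{e^v}e^{yS/2}
\end{equation}
is harmonic if $v(s)$ and $y(s)$ satisfy
\begin{equation}\label{ODE}
v''=8Q\sinh2v+\delta^2\frac{\sinh v}{\cosh^3v},\qquad y'=\frac{\delta}{\cosh^2v}.
\end{equation}
Its matrix $A$ is self-adjoint with eigenvalues $\pm\mu/2$, where
\begin{equation}\label{speed}
\mu^2=v'^2+\frac{\delta^2}{\cosh^2v},\qquad(\mu^2)'=16Qv'\sinh2v .
\end{equation}

Fix a small $\eta>0$ and a large $s_0$. Put $b_-=-2(1-\lambda+\eta)\ell$. Put $b_+=-2(1-\lambda-\eta)\ell$ if $\lambda<1$, and $b_+=B-2\log s_0$ if $\lambda=1$, where $B$ is a large absolute constant. For $b\in[b_-,b_+]$ set $\lambda_b=1+b/2\ell$, and impose
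\[
Qe^{2v}=e^b,\qquad y=0\qquad\text{at }s=s_0 .
\]
The constants $0$ and $v(s_0)=\lambda_b\ell+O(1)$ are a subsolution and a supersolution, so there is a bounded solution on $[s_0,\infty)$. It is convex and decreasing. It decays \emph{rapidly}, that is, faster than every exponential, beyond $s_1$. By Lemma~\ref{compare}(1) it is unique, hence continuous in $b$. Define $s_*$ by $v(s_*)=1$. We call $[s_0,s_*]$ the \textbf{neck}.

\begin{lem}\label{rad}
The following hold uniformly in $b$.
\begin{enumerate}
\item On the neck, $\mu$ is bounded, $v'\le-c$, and $u$ is bounded in the normalized frame. Moreover,
\begin{gather*}
\omega=\log Q+2v+O(e^{-2v}),\qquad\omega''=8e^\omega+O(e^{-2v}),\\
e^\omega\lesssim s^{-2}+(1+|s_1-s|)^{-2}.
\end{gather*}
\item At a pinned pole, $s_*=s_1+O(1)$. At a free pole, $s_*=\lambda_b\ell/\delta+o(\ell)$ and $Q(s_*)$ is small.
\item Let $m=\eta'\ell$, with $\eta'>0$ a sufficiently small constant. Then
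\[
\omega(m)=b+2m\kappa_p(\lambda_b)+O(\log\ell),\qquad
\omega'(m)=2\kappa_p(\lambda_b)+O(\ell^{-1}\log\ell).
\]
If $\lambda<1$, the last error is $O(1/\ell)$.
\item Suppose $\lambda_b\to\lambda$. Then $(v,y)(s_*+\cdot)$ converges on compact sets, to a limit independent of the choice of $b$. If $s_0$ and $T_0$ are large, then $\mu$ is as close as we wish to $\nu_p$ on $[s_0,s_*-T_0]$, and to $\delta$ on $[s_*+T_0,\infty)$.
\end{enumerate}
\end{lem}

\begin{proof}
The function $\hat\omega=\log Q+2v$ satisfies $\hat\omega''\ge8e^{\hat\omega}-8Q$. Comparison with $\log(Ns^{-2}+N(s_1+1-s)^{-2})$, for $N$ large, bounds it above. In particular $v(s_1)=O(1)$, and $\mu$ is bounded by \eqref{speed}. Also $\mu$ decreases to $\delta$.

Suppose $p$ is free. From $\mu\ge\delta$ we get $\sinh v\le\sinh v(s_0)\,e^{-\delta(s-s_0)}$. Hence $v(s_1)$ is small, and $Q\sinh2v$ is small on $s\ge c\ell$ for each $c>0$. So $\mu-\delta$ is small there. This gives (2).

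Suppose $p$ is pinned, and that $v(s_1)\to0$ along a sequence. Then $\mu\to\delta$ on each interval $[s_1-T_0,s_1]$. Choose $\delta'$ with $\delta<\delta'<k\lambda_{b_-}$. Moving to the left, as long as $\mu\le\delta'$, the right side of \eqref{speed} is $O(e^{-2(k-\delta')(s_1-s)})$. For large $T_0$ this forces $\mu\le\delta'$ on all of $[s_0,s_1]$, which contradicts the value of $v(s_0)$. Thus $v(s_1)\ge c$, and (2) follows.

In both cases $v'(s_*)\le-c$. By convexity $v'\le-c$ on the neck, so $y=O(e^{-2v})$. Multiplying out \eqref{radial} now gives (1). At a pinned pole $\omega(s_*)=O(1)$, and (3) follows by integrating $\omega''$ twice. If $\lambda<1$, convexity of $\hat\omega$ gives $e^\omega\lesssim e^{-c(s_*-s)}$, which removes the logarithm. At a free pole use $\omega'=2(k-\mu)+O(e^{-2v})$. The same integrations give the assertion on $\mu$ in (4).

It remains to identify subsequential limits of the translates. In each of them $y(-\infty)=0$. At a free pole the limit is $\sinh v=e^{-\delta s}\sinh1$. At a pinned pole, center two limits at $s_1$. Their distance $|\sigma|$ is convex, is $o(|s|)$ at $-\infty$, and is bounded at $+\infty$. Hence it is constant. Then \eqref{identity} gives $[\Phi,\sigma]=0$, and $\sigma=0$ because $W=4Q\sinh^2v>0$.
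\end{proof}

\subsection{The first approximation}
Fix $z_0\in X$ with $\gamma(z_0)\ne0$. Fix also a smooth splitting $u_*$ of $F\subset E$. On irregular ends we take it to be $u=0$ in the cyclic frame. On regular singular ends we take it to be holomorphic and compatible with the filtration.

\begin{prop}\label{first}
Let $\omega$ be the function associated with $h_R$. Put $a=\omega(z_0)$ and $\Lambda=Re^{-a/2}$, so that $e^x\asymp\Lambda$ on compact sets.
\begin{enumerate}
\item If $\lambda<1$, then $\Lambda\asymp R^\lambda$. If $\lambda=1$, then $R\lesssim\Lambda\le R\ell^{O(1)}$.
\item $\omega-a$ converges to a function $\omega_\infty$, with $\omega_\infty=2\kappa_ps+o(s)$ at $p$. In the hyperbolic case $a$ converges. In the flat case, $e^\omega$ and $d(\omega-\omega_\infty)$ are $O(\ell^{-1}\log\ell)$ on compact sets.
\item Relative to the metric $h^\flat$ constructed below, $M$ and $\cQ$ are small.
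\end{enumerate}
\end{prop}

\begin{proof}
Let $X^m$ be $X$ with each irregular end cut at $s=m$. Choose $b_p\in[b_-,b_+]$ at each irregular pole, and let $\omega_p$ be the radial solution. Let $\omega^X$ solve the Liouville equation on $X^m$ with the following conditions. It has the singularities of $\log|\gamma|^2$, it has boundary values $\omega_p(m)$, and $\omega^X-2\kappa_ps$ is bounded on regular singular ends. This monotone Dirichlet problem has a unique solution, continuous in $(b_p)$.

By comparison, $e^{\omega^X}\lesssim s^{-2}$ on the ends, with an absolute constant for $s\le m/2$. The Green function of $X^m$ has bounded gradient away from its pole, and the boundary values are $O(\ell)$. So $d\omega^X$ is bounded away from the zeros of $\gamma$. Put $a=\omega^X(z_0)$ for now. The mean slope of $\omega^X$ at $s=m$ is $(\omega_p(m)-a)/m+O(\ell^{-1}\log\ell)$. The Gau\ss--Bonnet formula gives
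\begin{equation}\label{GB}
\frac2\pi\int_{X^m}e^{\omega^X}=\chi_0+\sum_{k_p=0}\kappa_p+\sum_{k_p>0}\Big(\kappa_p(\lambda_{b_p})+\frac{b_p-a}{2m}\Big)+O(\ell^{-1}\log\ell).
\end{equation}
Each term of the last sum increases with $b_p$. The left side tends to $0$ if $a\to-\infty$.

We claim that $b_-<\omega^X<b_+$ on the circles $s=s_0$. If $a\le b_-+O(1)$, the right side of \eqref{GB} is at least $\Theta(\lambda-\eta)-o(1)$, which is positive. This is impossible. If $\lambda<1$ and $a\ge b_+-O(1)$, the right side is at most $\Theta(\lambda+\eta)+o(1)<0$, again impossible. If $\lambda=1$, the upper bound holds by the choice of $B$.

Let $\tilde\omega_p$ be the radial Liouville solution on $[s_0,m]$ with the same end values as $\omega_p$. Their difference is small in $C^1$. Put $N_p=\int_{s=m}\pa_s(\omega^X-\tilde\omega_p)\,d\theta$. By the claim and the maximum principle, $N_p\ge0$ when $b_p=b_+$, and $N_p\le0$ when $b_p=b_-$. The Poincar\'e--Miranda theorem gives $(b_p)$ with every $N_p=0$. Fix this choice. By Hopf's lemma $\omega^X-b_p$ vanishes somewhere on $s=s_0$, so $b_p=a+O(1)$.

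Now the right side of \eqref{GB} is $\Theta(\lambda_a)+O(\ell^{-1}\log\ell)$. There are three possibilities.
\begin{itemize}
\item If $\lambda<1$, the left side is small. Since $N_p=0$, Lemma~\ref{rad}(3) improves the error to $O(1/\ell)$. Hence $a=-2(1-\lambda)\ell+O(1)$.
\item If $\lambda=1$ and $\Theta(1)=0$, the left side is $O(\ell e^a+1/\ell)$. Hence $|a|=O(\log\ell)$, and the area is $O(\ell^{-1}\log\ell)$.
\item In the hyperbolic case, $a$ is bounded.
\end{itemize}
In the hyperbolic case, limits of $\omega^X$ solve the Liouville equation with slopes $2\kappa_p$, and are unique by the maximum principle. In the flat case let $\omega_\infty$ be harmonic with these slopes and singularities. Then $\omega^X-a-\omega_\infty$ has boundary values $O(\log\ell)$, constant up to small errors. Its Laplacian has supremum and integral $O(\ell^{-1}\log\ell)$. The Green function estimate gives the rate in (2).

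The function $\pa_\theta\omega^X$ has zero mean on circles, vanishes at $s=m$, and solves the linearized equation. It therefore decays exponentially in $s$. So $\omega^X-\omega_p$ is small, with its derivatives, on $[m-1,m]$.

Define $h^\flat$ by $(\omega^X,u_*)$ on $X^{m-1}$. On $s\ge m$ define it by \eqref{radial}, in the normalized frame of the true $q$. Interpolate in between. On $X^m$ the error $\cE(h^\flat)$ is small by \eqref{Hx} and \eqref{Hu}, and it decays exponentially on regular singular ends. On $s\ge m$ it is $O(e^{-s}Q\sinh2v)$.

We have $W\ge c$ on a disc in $K$ in the hyperbolic case, and near $s_*$ at a pinned pole. So Lemma~\ref{compare}(4) gives, for $Y=K$ or a unit cylinder at height $s$,
\begin{equation}\label{Poinc}
\|\sigma\|^2_{L^2(Y)}\lesssim(\ell+s)\,\cQ .
\end{equation}
With Lemma~\ref{compare}(2) and (3), this yields $M^2\lesssim R^\epsilon(1+M)^2$. This proves (3). By regularity, (1) and (2) pass from $\omega^X$ to $\omega$.
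\end{proof}

\section{Construction of the quantum curve}\label{sect:qc}

A change of $u$ by $1$ moves the metric by a distance $\asymp\Lambda$, but it changes $A$ by an amount of order $1$. We therefore need an approximation with error $O(\Lambda)$.

\subsection{A coordinate adapted to the metric}
Fix an irregular pole and drop the index $p$. We first make the metric on $F$ exactly rotationally symmetric along one circle.

\begin{lem}\label{coord}
If $s_0$ is large, there is a change of coordinate $w\mapsto w+G(w)$ on $Z=\{s\ge s_0\}$, with $G$ holomorphic and vanishing at $p$, that has the following property. In the new coordinate there is a frame with $e_1\in F$ in which
\[
\Phi=\mat0{q/\gamma}\gamma0,\qquad\gamma=1+g_0e^{-\kappa w},
\]
and the function $x$ of $h_R$ is constant on $\pa Z$. Here $g_0=0$ unless $\kappa$ is a positive integer. The data $(G,g_0)$ converge as $R\to0$.
\end{lem}

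\begin{proof}
We must solve
\[
\omega(w+G)+\log|1+G'|^2=b+\log|1+g_0e^{-\kappa w}|^2\qquad\text{on }s=s_0,
\]
with $b$ constant. For $\omega=2\kappa s$, the linearization at $G=0$ sends $G_ne^{-nw}$ to $2\operatorname{Re}((\kappa-n)G_ne^{-nw})$. If $\kappa=n$, we use $g_0$ in place of $G_n$. Together with $b$, the linearization is then an isomorphism from $C^{3,1/2}$ to $C^{2,1/2}$.

For large $s_0$, the function $\omega_\infty-2\kappa s$ is as close as we wish to a constant near $s=s_0$, in $C^5$. The implicit function theorem and Proposition~\ref{first} complete the proof.
\end{proof}

\subsection{The model at an irregular pole}
Let $H$ be the radial solution in the new coordinate, with the constant $b=a+O(1)$ just found. Let $\Phi_0$ be its Higgs field in the cyclic frame. Put $\rho=e^{-s_*}$. Lemma~\ref{rad} and Proposition~\ref{first} give
\begin{equation}\label{rho}
\rho^\nu=\Lambda R^{o(1)},\qquad\text{and}\qquad\rho^\nu\lesssim\Lambda\ \text{ at a pinned pole.}
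\end{equation}

\begin{prop}\label{model}
There is an adapted metric $h_p$ on $Z$, at small distance from $H$ on the neck, with the following properties.
\begin{enumerate}
\item On $\pa Z$ it has $u=0$, and the same $x$ as $h_R$.
\item $\cE(h_p)=\cE_1+\cE_2$. Here $\cE_1/\Lambda$ is small, with a further rapidly decaying factor beyond $s_1$. The term $\cE_2$ vanishes at a free pole, and $|\cE_2|\lesssim\Lambda e^{-c|s-s_*|}$ at a pinned pole.
\item Its function $u$ converges on compact sets. On $\pa Z$, the derivative $\pa u$ is a fixed finite combination of modes $e^{ij\theta}$ with $j>\kappa$, and the coefficients converge.
\end{enumerate}
\end{prop}

\begin{proof}
\emph{The expansion.} Write $q/\gamma=q_0(1+\sum_{n\ge1}c_ne^{-nw})$. The $c_n$ converge. Introduce parameters $\varepsilon_n=c_n\rho^n$ of weight $n$ and, if $g_0$ is present, $\varepsilon_0=g_0\rho^\kappa$ of weight $\kappa$. Their conjugates have the opposite weights. The \emph{degree} $d$ of a monomial $\varepsilon^I$ is the sum of the absolute weights of its factors. We call a monomial of weight $n$ \emph{pure} if $d=|n|$.

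On the neck, the coefficients of $R(\Phi-\Phi_0)$ in these parameters are bounded in the norm $H$. For $\varepsilon_n$ with $1\le n\le\nu$, the coefficient has norm
\[
O\big(\sqrt Q\,e^{-v}e^{n(s_*-s)}\big)=O(e^{-c(s_*-s)}).
\]
For $\varepsilon_0$ it has norm $O(e^{\omega/2}e^{\kappa(s_*-s)})=O(1)$. The terms of degree greater than $\nu$ contribute $\Lambda$ times a small quantity.

A diagonal gauge transformation with entries $(q_0\gamma^2/q)^{\pm1/4}$ carries $\Phi$ to $(q/q_0)^{1/2}\Phi_0$. Switch it on smoothly over $[s_*,s_*+1]$. In the resulting gauge we seek the metric as $He^\xi$, with $\xi=\sum_I\varepsilon^I\xi_I$ self-adjoint. Hitchin's equation becomes a recursion
\[
\mathcal L\xi_I=f_I,\qquad
\mathcal L=\nabla^*\nabla+2t\big(\operatorname{ad}\Phi_0\operatorname{ad}\Phi_0^\dagger+\operatorname{ad}\Phi_0^\dagger\operatorname{ad}\Phi_0\big),
\]
where $f_I$ depends on terms of lower degree. By rotation symmetry, if $\varepsilon^I$ has weight $n$, then $f_I$ is $e^{-in\theta}$ times a function of $s$ in the normalized frame of $q_0$. So these are ordinary differential equations. At a ramified pole all terms are diagonal. Kato's inequality reads
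\begin{equation}\label{Kato}
|\xi_I|''\ge\min\big(n^2,(|n|-\mu)^2\big)\,|\xi_I|-|f_I|.
\end{equation}

Take the bounded solution with $\xi_I(s_0)=0$. By \eqref{Kato} it exists, is unique, and is bounded by $\int s|f_I|\,ds$. Inductively, $f_I$ and $\xi_I$ are $O(\ell^{O(1)})$ with their derivatives, and $f_I$ decays rapidly beyond $s_1$. To see the decay, use the eigenframe of $\Phi_0$. There $\mathcal L$ has potential $\asymp Q$ on off-diagonal entries, so these entries decay rapidly. Every term of $f_I$ contains such an entry or a factor $v$.

We retain the monomials with $d\le\nu$ and $|n|<\nu$. This defines $h_p$, and (1) holds.

\emph{Pure terms.} Let $\varepsilon^I$ be pure, with $0<|n|<\nu$. By Lemma~\ref{rad}(4), the coefficient in \eqref{Kato} is bounded below for $|s-s_*|\ge T_0$. Here we use that $\delta$ is not a positive integer. A barrier that is exponential outside this interval and concave inside it shows, by induction, that $f_I$ and $\xi_I$ are $O(e^{-c|s-s_*|})$. They converge after translation by $s_*$, because bounded solutions of the limit equation are unique by \eqref{Kato}.

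The only omitted monomials of degree at most $\nu$ are pure of degree $\nu$. They occur only if $\nu$ is an integer, hence only at a pinned pole. Their sources $f_I$ obey the same exponential bound, and they make up $\cE_2$. The remainder has degree greater than $\nu$. With \eqref{rho}, this proves (2).

\emph{The conservation law.} In a holomorphic frame we have
\begin{equation}\label{conserved}
\db\tr(\Phi A)=\tr(\Phi\,\cE(h)).
\end{equation}
So on the neck, the coefficient of each retained monomial in $\tr(\Phi A)/\sqrt{q_0}$ is holomorphic. It must equal $j_Ie^{-n(w-s_*)}$. Evaluating at $s_*$, we see that $j_I=O(\ell^{O(1)})$, and that $j_I$ converges for pure monomials. The corresponding term of $\tr(\Phi A)$ is a convergent constant times
\begin{equation}\label{transport}
\rho^{d-n}\,j_I\,e^{(k-n)w}.
\end{equation}
It converges if $d=n$, and is small otherwise. The term of degree $0$ is $\delta e^{kw}$.

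On $\pa Z$, where $u=0$ and $x$ is constant, \eqref{A} gives
\[
\tr(\Phi A)=\gamma\,\pa u+(q/\gamma)\,e^{2x}\pa\bar u .
\]
Since $e^{2x}$ is small, this determines the terms of $\pa u$ recursively, and they converge. They have modes $e^{i(k-n)\theta}$ with $k-n>\kappa$. Because $\xi=0$ on $\pa Z$, the derivative of $h_p$ there is linear in $\xi$, so no other modes occur.

Finally, \eqref{Hu} is a triangular system of ordinary differential equations for the terms of $u$. Its coefficients and its initial data converge. This proves (3).
\end{proof}

\subsection{The sharp estimate}
Let $X_0$ be the complement of the half-cylinders $Z$. Define $h^\sharp$ to be $h_p$ on each $Z$. On $X_0$, define it by the splitting $u_*$ and \emph{the function $x$ of $h_R$ itself}. It is continuous. Write $h_R=h^\sharp e^\sigma$.

\begin{prop}\label{sharp}
Relative to $h^\sharp$ we have $\cQ\lesssim\Lambda^2$.
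\end{prop}

\begin{proof}
On $X_0$, the endomorphism $\sigma$ is small with its derivatives, by Proposition~\ref{first}. On $Z$ it is small by the maximum principle, and it is small in $C^1$ near $\pa Z$ by boundary regularity.

Inequality \eqref{Poinc} holds for $h^\sharp$. Thus the following are $o(\Lambda\sqrt\cQ+\cQ)$: terms linear in $\sigma$ whose coefficient is $\Lambda$ times a small quantity, and terms quadratic in $\sigma$ with a small coefficient. We discard them.

On $X_0$ put $g=u-u_*$, where $u$ belongs to $h_R$. In the $h^\sharp$-orthogonal splitting,
\[
\sigma_{11}=O(|\sigma|^2),\qquad\sigma_{12}=g\,(1+O(|\sigma|)).
\]
On a regular singular end, the line bundle of $\sigma_{12}$ has holonomy bounded away from $1$ for large $s$, since $\delta_p\notin\mathbb Z$. Hence $\int|\sigma|^2\lesssim\cQ$ over that whole end.

We now estimate the contributions to $\int\tr(\sigma\,\cE(h^\sharp))$.

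\emph{The interior of $Z$.} The term $\cE_1$ is discarded. The term $\cE_2$ is concentrated near $s_*$, where $W\ge c$. By Lemma~\ref{compare}(4) it contributes $O(\Lambda\sqrt\cQ)$.

\emph{Diagonal errors.} The error in \eqref{Hx} on $X_0$ is small, and so is the jump of $\pa x$ across $\pa Z$. They multiply $\sigma_{11}$, and are discarded.

\emph{The off-diagonal error on $X_0$.} By \eqref{Hu}, the terms that remain are
\[
\int_{X_0}\pa(e^{2x}\db u_*)\,\bar g\qquad\text{and}\qquad\int_{X_0}t\,\alpha_{u_*}\bar\gamma\,\bar g .
\]
The form $\db u_*$ has compact support in the interior of $X_0$. After integration by parts, the first term is $O(\Lambda\sqrt\cQ)$. In the second, $\gamma g$ is a diagonal entry of $[\Phi,\sigma]$, up to sign and discarded terms. So this term is $O(R\sqrt\cQ)$ on a compact set. The same bound holds on regular singular ends, where $\alpha_{u_*}$ is bounded and $e^{\omega/2}$ decays exponentially. Recall that $R\lesssim\Lambda$.

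\emph{The jump of $\pa u$.} This contributes a multiple of the real part of $e^{2x(s_0)}\int_{\pa Z}V\bar g\,d\theta$, where $V=\sum_{j>\kappa}V_je^{ij\theta}$ has bounded coefficients. Extend $V$ antiholomorphically as $\sum V_je^{-j(\bar w-s_0)}$. Apply Stokes' theorem on $[s_0,m]$, with a cutoff near $m$.

By Lemma~\ref{rad}(4), $e^{-x}$ grows at a rate as close to $\kappa$ as we wish. Since every $j$ exceeds $\kappa$, we get
\[
e^{2x(s_0)}e^{-x}|V|\lesssim\Lambda e^{-c(s-s_0)} .
\]
The cutoff term is discarded, and the rest is $O(\Lambda\|\db\sigma\|_{L^2})$.

Lemma~\ref{compare}(2) now gives $\cQ\lesssim\Lambda\sqrt\cQ+o(\cQ)$.
\end{proof}

\subsection{Passage to the limit}
Let $g=u-u^\sharp$ be the difference of the splittings of $h_R$ and $h^\sharp$. It is a section of $\operatorname{Hom}(E/F,F)$. Give this line bundle the metric $\Lambda^{-2}e^{2x}$, with Chern connection $\nabla^R$. By Proposition~\ref{first}, these converge to a metric with connection $\nabla^0$. Proposition~\ref{sharp} and \eqref{Poinc} give, for every compact $K'\subset X$,
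\begin{equation}\label{energy}
\limsup_{R\to0}\int_{K'}\big(|\nabla^Rg|^2+e^\omega|g|^2\big)\lesssim1,\qquad\|g\|_{L^2(K')}=O(\sqrt\ell).
\end{equation}
The first constant does not depend on $K'$.

In the hyperbolic case $g$ is locally bounded in $H^1$. In the flat case, the rate in Proposition~\ref{first}(2) shows that $(\nabla^R-\nabla^0)g\to0$. So $g$ is locally bounded in $H^1$ after subtracting a $\nabla^0$-parallel section $g_1$ of size $O(\sqrt\ell)$. The same rate gives $\nabla^Rg_1\to0$ and $e^\omega g_1\to0$. Thus $g_1$ has no effect on the limits of \eqref{Hu} and \eqref{A}.

By \eqref{Hu} and elliptic regularity, subsequences converge smoothly. Let $g$ now be the difference of two limits, and write $e^\omega$ for its limit. Since $u^\sharp$ converges, $g$ has finite energy by \eqref{energy}. It satisfies $\nabla^0_w\nabla^0_{\bar w}g=2e^\omega g$. Using the curvature \eqref{Hx}, this is
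\[
(\nabla^0)^*\nabla^0g+4e^\omega g=0 .
\]
Pair this equation with $\chi(s/N)^2g$. Finite energy implies that $N^{-2}\int_{s\le2N}|g|^2$ is bounded. So the cutoff term tends to $0$, and $\nabla^0g=0$. Therefore
\[
J=\lim_{R\to0}(\pa u+2u\,\pa x)
\]
exists without passing to a subsequence.

By \eqref{A}, the connection $D_{h_R}$ converges. In the orthogonal splitting, the upper right entry of $t\Phi^\dagger$ is $te^{-2x}\bar\gamma$, which converges. The other entries are small. So \eqref{family} converges on $X$. In a cyclic frame the limit is
\[
d+\mat{-\frac12\pa\omega_\infty}{\hbar^{-1}q+J}{\hbar^{-1}}{\frac12\pa\omega_\infty}dw+\hbar\mat0{e^\omega}00d\bar w .
\]
The second component of a flat section is holomorphic and solves \eqref{Sch}, with
\[
T=\tfrac14(\pa\omega_\infty)^2-\tfrac12\pa^2\omega_\infty .
\]
In this frame $J=\lim\tr(\Phi A)$, which is holomorphic by \eqref{conserved}. By \eqref{energy}, it differs from its value for $h^\sharp$ by a function that is square integrable against $e^{-\omega_\infty}$. So $J$ is bounded on regular singular ends, and \eqref{transport} gives
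\begin{equation}\label{Jlead}
J=\delta_pe^{k_pw}+o(e^{k_ps})
\end{equation}
on irregular ends. Thus \eqref{Sch} is meromorphic on $C$.

\section{Convergence of the Stokes data}\label{sect:Stokes}

Fix $\hbar$ and an irregular pole, with irregular parts $\mathfrak a_j$ as in \eqref{formal}. The \textbf{Stokes filtration} along a ray is the filtration of flat sections by their growth, up to factors $e^{O(s)}$. Since
\[
\operatorname{Re}(\hbar^{-1}\mathfrak a_j+\hbar t\,\bar{\mathfrak a}_j)=(1+t|\hbar|^2)\operatorname{Re}(\hbar^{-1}\mathfrak a_j),
\]
the exceptional directions do not depend on $R$. Fix a closed arc of directions avoiding them. The filtration is constant on this arc.

We claim that for each $R$ there is a ray in the arc along which flat sections satisfy
\begin{equation}\label{ray}
-\frac{d\Psi}{ds}=\Big(\bigoplus_j(\hbar^{-1}\mathfrak a_j+\hbar t\,\bar{\mathfrak a}_j)+P_R\Big)\Psi,\qquad\int_s^{s+1}|P_R|^2\lesssim1,
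\end{equation}
in a frame that is independent of $R$ on compact sets.

In case (A), use the metric $h'$ of Section~\ref{sub:A} and an $h_\infty$-unitary frame as in \eqref{formal}. For $h'$ itself, $P_R$ is bounded. Replacing $h'$ by $h_R$ changes $P_R$ by $O(|\db\sigma|+R|[\Phi,\sigma]|)$. Since $M$ and $\cQ$ are bounded, Fubini's theorem provides the ray.

In case (B), the same argument applies to $h^\flat$ on $s\ge s_*$. There we use the eigenframe of $S$, rescaled by $e^{-(y-y(s_*))S/2}$. On the neck we use the normalized frame, with $x$ and $u$ taken in that frame. By Lemma~\ref{rad} and Proposition~\ref{first}(3), the quantities $e^x$, $e^xu$, $e^xdu$ and $dx$ are bounded. So $A_{11}$ and $A_{21}$ are bounded. The function
\[
A_{12}+A_{21}=\tr(\Phi A)/\sqrt q
\]
is holomorphic. It is bounded at $s_0$ by Section~\ref{sect:qc}, and at $s_*$ because $e^x\asymp1$ there. By the maximum principle it is bounded on the neck. Finally, the entries of $t\Phi^\dagger$ are $O(Re^v)=O(1)$. This proves the claim. The limit connection also has the form \eqref{ray}, with $t=0$.

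Split the indices $j$ at any step of their ordering by real parts. The gap between the two groups tends to infinity with $s$, uniformly in $R$. The corresponding step of the filtration is a graph over a coordinate subspace, and the graph map solves a Riccati equation. Integrate this equation from $s=\infty$. If the gap exceeds $\Gamma$ on $[s',\infty)$, the Cauchy--Schwarz inequality and \eqref{ray} make the integral equation a contraction, with solution $O(\Gamma^{-1/2})$.

At $s=s'$, the filtrations for all small $R$ and for the limit are therefore within $O(\Gamma^{-1/2})$ of the same coordinate flag. For large $\Gamma$ the Riccati flow near this flag is contracting as $s$ decreases. So this bound on their distance persists, up to $o(1)$, at a fixed large height, since the connections converge on compact sets. Letting $R\to0$ and then $s'\to\infty$ proves that the Stokes filtrations converge. The monodromy converges because the connections do.

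This completes the proof of Theorem~\ref{main}.

\end{document}
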